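\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{THM}{Theorem}[section]
\newtheorem{PROP}{Proposition}[section]
\newtheorem{LEM}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{REM}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\I}{\mathbb I}
\newcommand{\B}{\mathcal B}
\newcommand{\cA}{\mathcal A}
\newcommand{\ba}{{\bar\alpha}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\A}[1]{\textbf{(A-#1)}}

\title{Weak error for stable driven SDEs:\\ the optimal order of the expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ solve $dX_t=b(X_t)dt+f(X_{t-})dZ_t$ in $\R^d$, where $Z$ is a symmetric $\alpha$-stable process, $\alpha\in(0,2]$, $f\in C_b^\beta$ is non degenerate and $b\in C_b^\gamma$. For all $\beta,\gamma>0$ with $\alpha+\gamma>1$, we expand the density of the Euler scheme in powers of the time step up to the order $\min(\beta,\alpha+\gamma-1)/\max(\alpha,1)$, and up to the order $\beta/\alpha$ if there is no drift. We prove that these orders are optimal. We also obtain a longer expansion for regular test functions, optimal when $d\ge2$ or $\beta\le\gamma$. In particular, the classical weak rate $\min(\beta/\alpha,1)$ for $\beta$-H\"older coefficients improves to $\min(2\beta/\alpha,1)$, with a logarithm when $2\beta=\alpha$. This includes Brownian diffusions.

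\medskip\noindent\textbf{Keywords:} symmetric stable processes, Euler scheme, error expansion, H\"older coefficients.

\noindent\textbf{MSC:} 60H35, 65C30, 60G52.
\end{abstract}

\section{Introduction}

Let $Z$ be a symmetric $\alpha$-stable process in $\R^d$, $\alpha\in(0,2]$, and let $X$ solve the stochastic differential equation
\begin{equation}\label{SDE}
X_t=x+\int_0^tb(X_s)ds+\int_0^tf(X_{s-})dZ_s .
\end{equation}
Given $T>0$ and an integer $N\ge1$, put $h:=T/N$ and $t_k:=kh$. The Euler scheme is
\begin{equation}\label{EUL}
X^N_0=x,\qquad X^N_{t_{k+1}}=X^N_{t_k}+b(X^N_{t_k})h+f(X^N_{t_k})(Z_{t_{k+1}}-Z_{t_k}).
\end{equation}
Its weak error can be measured on a test function $g$, or on the densities $p^N$ and $p$ of $X_T^N$ and $X_T$:
\[
\mathcal E_1:=\E_x[g(X_T^N)]-\E_x[g(X_T)],\qquad \mathcal E_2:=(p^N-p)(T,x,y).
\]
We say that such an error has an \emph{expansion of order $\rho$} if it equals $\sum_{1\le k<\rho}c_kh^k+O(h^\rho)$ with coefficients independent of $N$. A logarithm is allowed in the remainder when $\rho$ is an integer. For $\rho<1$ this is just a convergence rate. For larger $\rho$ it gives the accuracy of Richardson--Romberg extrapolation. Our aim is to find the best $\rho$ for a given smoothness of $b$ and $f$.

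For diffusions with smooth coefficients, expansions go back to Talay and Tubaro \cite{TT} for $\mathcal E_1$, and to Bally and Talay \cite{BT} and Konakov and Mammen \cite{KMa} for $\mathcal E_2$; see also Guyon \cite{Guy}. The stable case is due to Konakov and Menozzi \cite{KM11}, whose paper is our starting point. They assume that $b$, $f$ and the spectral density of $Z$ are of class $C^q$ with $q>d+4$, and that the drift vanishes if $\alpha\le1$. Building on the parametrix of Kolokoltsov \cite{Kol}, they expand $\mathcal E_2$ with a remainder of size $h^M(1+|y-x|)^{-d-\alpha}$, $M\le q-d-4$. The coefficients of their expansion depend on $N$.

For $\beta$-H\"older coefficients and smooth $g$, Mikulevi\v cius and Platen \cite{MP} proved $\mathcal E_1=O(h^{\beta/2})$ for diffusions. Mikulevi\v cius and Zhang \cite{MZ} proved $\mathcal E_1=O(h^{\beta/\alpha})$, $\beta<\alpha$, for isotropic stable noise, without drift if $\alpha<1$. The Brownian rate was carried over to densities in \cite{KM17}, up to a vanishing loss in the exponent. Better rates are known for additive isotropic noise with $\alpha>1$ and a $\gamma$-H\"older drift, $\gamma<1$. Fitoussi and Menozzi \cite{FM} obtained the rate $(\alpha+\gamma-1)/\alpha$ for $\mathcal E_2$. Jourdain and Menozzi \cite{JM} recently obtained $1-(1-2\gamma)^+/\alpha$ for $\mathcal E_1$ when $g$ is $\gamma$-H\"older. These two papers allow time dependent drifts, which we do not consider. For distributional drifts see \cite{FIM,HW}. In \cite{FM} the classical rate is expected to be sharp for multiplicative noise, and the supercritical case $\alpha<1$ is set aside as a difficult one.

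In this work $\alpha\in(0,2]$, $f\in C_b^\beta$ and $b\in C_b^\gamma$, where $\beta,\gamma>0$ are only subject to $\alpha+\gamma>1$. Put $\kappa=\min(\beta,\alpha+\gamma-1)$ and $\theta=\min(\beta,\gamma)$. We prove expansions of order
\[
\frac{\kappa}{\alpha\vee1}\quad\text{for }\mathcal E_2,\qquad\qquad
\frac{\min(\kappa+s,\ \kappa+\theta,\ \alpha+\theta)}{\alpha\vee1}\quad\text{for }\mathcal E_1,\ g\in C_b^s .
\]
Without drift, $\alpha\vee1$ is replaced by $\alpha$. The first order is always optimal, and the second one is optimal if $d\ge2$ or $\beta\le\gamma$. Thus no derivatives are lost to the dimension, and the zero drift condition is not needed. The classical rate $\beta/\alpha$ is indeed sharp for densities, but for regular test functions the exponent can be doubled.

We do not use parametrix series. We write the law of the scheme as a contour integral of a power of its resolvent, a familiar device in numerical analysis (see e.g. Lubich \cite{Lub}). We then introduce auxiliary resolvents in which only the frequencies below $2^J$ are discretized. They are \emph{holomorphic in the time step} on a small disc. Comparing consecutive values of $J$ and applying Cauchy's inequalities gives all the terms of the expansion at once. This last step is the classical way of deducing smoothness from analytic approximation, as used for instance in \cite{Zeh}. The main technical input is a Schauder estimate for the scheme, uniform in $h$, on the whole range of regularities $[-\kappa,\theta]$. Its proof adapts two ideas from the continuous time theory: Littlewood--Paley commutators as in Chen, Zhang and Zhao \cite{CZZ}, and freezing along a flow as in \cite{KK,MeZ}. The negative part of the range encodes the forward regularity of the density. That such regularity improves weak rates was observed for additive noise by Bencheikh and Jourdain \cite{BJ}, and exploited in \cite{FM,JM}.

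Section \ref{S2} contains the assumptions and the results. The resolvents of the scheme and of the equation are introduced in Section \ref{S3}, and the theorems are proved in Section \ref{S4}. Section \ref{S5} lists some extensions and what remains open. The kernel estimates are proved in the appendices.

\section{Assumptions and Main results}\label{S2}

\subsection{Assumptions and Notation}

The driving process satisfies
\[
\E[e^{i\xi\cdot Z_t}]=e^{-t\psi(\xi)},\qquad \psi(\xi)=\int_{S^{d-1}}|\xi\cdot v|^\alpha\mu(dv),
\]
with a finite symmetric measure $\mu$. For $s>0$, let $[F]_s$ be the H\"older seminorm of exponent $s-\lceil s\rceil+1\in(0,1]$ of the derivatives of $F$ of order $\lceil s\rceil-1$. The space $C_b^s$ consists of the bounded $F$ with $[F]_s<\infty$. Fix $\beta,\gamma>0$. Our standing assumptions are the following.

\begin{trivlist}
\item[\A1] $\psi(\xi)>0$ for $\xi\neq0$. If $\alpha<2$ and $d\ge2$, $\mu$ has a surface density in $C_b^{\beta\vee1}(S^{d-1})$.
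\item[\A2] $f\in C_b^\beta$, $b\in C_b^\gamma$ and $\alpha+\gamma>1$.
\item[\A3] The matrices $f(x)$ are invertible and $\sup_x|f(x)^{-1}|<\infty$.
\end{trivlist}
Weak uniqueness may fail when $\alpha+\gamma<1$, see \cite{TTW}. We set
\[
\kappa:=\beta\wedge(\alpha+\gamma-1),\qquad\theta:=\beta\wedge\gamma,\qquad\ba:=\alpha\vee1 .
\]
In the \emph{driftless case} $b\equiv0$ we take $\gamma=\beta+1$, so that $\kappa=\theta=\beta$, and we set instead $\ba:=\alpha$. In both cases,
\begin{equation}\label{RHO}
\rho(s):=\frac1\ba\min(\kappa+s,\ \kappa+\theta,\ \alpha+\theta).
\end{equation}
Since $\kappa<\alpha+\theta$, we have $\rho(0)=\kappa/\ba$. We also write
\[
w(x):=(1+|x|)^{-d-\alpha},\qquad w_j(x):=2^{jd}w(2^jx),\qquad \ell_\rho(N):=1+\I_{\rho\in\N}\log N .
\]
Constants $C$ may depend on $d,\alpha,\beta,\gamma,\mu,T$, on the bounds in \A2--\A3 and on the regularity indices in use. They never depend on $N$, on the space variables or on the frequency indices.

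\subsection{Generator and transition operator}

Given a symbol $\sigma(x,\xi)$, let $\Op(\sigma)u(x)$ be the value at $x$ of the Fourier multiplier $\sigma(x,\cdot)$ applied to $u$. Put
\[
\psi_x(\xi):=\psi(f(x)^*\xi),\qquad a(x,\xi):=\psi_x(\xi)-ib(x)\cdot\xi .
\]
The generator of \eqref{SDE} is $-\Op(a)$. The transition operator of \eqref{EUL} is
\[
Q_hu(x):=\E[u(x+b(x)h+f(x)Z_h)]=\Op(e^{-ha})u(x).
\]
If $\alpha<2$ and $\nu$ is the L\'evy density of $Z$, that of $f(x)Z$ is $\nu_x(v)=|\det f(x)|^{-1}\nu(f(x)^{-1}v)$. Therefore
\begin{equation}\label{NU}
\psi_x(\xi)\ge C^{-1}|\xi|^\alpha,\qquad \|x\mapsto\nu_x(v)\|_{C_b^\beta}\le C|v|^{-d-\alpha}.
\end{equation}
Assumption \A1 is only used through \eqref{NU}.

\subsection{Main results}

\begin{PROP}\label{EXIST}
Equation \eqref{SDE} has a weak solution, unique in law. The variables $X_T$ and $X_T^N$ have densities $p(T,x,y)$ and $p^N(T,x,y)$ which are continuous in $(x,y)$ and bounded by $Cw(y-x)$.
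\end{PROP}

For the equation itself, statements of this kind are known \cite{Kol,KK,CZZ,MeZ}. The proposition will come out of our proofs.

\begin{THM}[Densities]\label{T1}
Let $\rho=\kappa/\ba$. There are continuous functions $\pi_k(x,y)$, $1\le k<\rho$, independent of $N$ and bounded by $Cw(y-x)$, such that for all $N\ge1$ and $x,y\in\R^d$,
\[
\Big|(p^N-p)(T,x,y)-\sum_{1\le k<\rho}h^k\pi_k(x,y)\Big|\le\frac{C\,h^\rho\,\ell_\rho(N)}{(1+|y-x|)^{d+\alpha}} .
\]
Moreover, let $v_1,v_2,\dots$ be finitely many real weights with
\begin{equation}\label{RICH}
\sum_lv_l=1,\qquad\sum_lv_ll^{-k}=0\quad\text{for all integers }1\le k\le\rho .
\end{equation}
Then $|(\sum_lv_lp^{lN}-p)(T,x,y)|\le Ch^\rho w(y-x)$, where $C$ also depends on the weights.
\end{THM}

Fix $\vartheta\in C_c^\infty(\R^d)$ with $\sum_{y\in\mathbb Z^d}\vartheta(\cdot-y)=1$. With $B^s_{1,\infty}$ the usual Besov space, set for $s>0$
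\[
\mathcal N_s(g,x):=\sum_{y\in\mathbb Z^d}w(y-x)\|\vartheta(\cdot-y)g\|_{B^s_{1,\infty}} .
\]
We have $\mathcal N_s(g,x)\le C\|g\|_{C_b^s}$. Growth of order less than $\alpha$ is also allowed, and $\mathcal N_1(g,x)$ is finite for indicator functions of convex sets.

\begin{THM}[Test functions]\label{T2}
Let $s>0$, $\rho=\rho(s)$ and $\mathcal N_s(g,x)<\infty$. There are numbers $c_k(g,x)$, independent of $N$ and bounded by $C\mathcal N_s(g,x)$, such that for all $N\ge1$,
\[
\Big|\E_x[g(X_T^N)]-\E_x[g(X_T)]-\sum_{1\le k<\rho}h^kc_k(g,x)\Big|\le Ch^\rho\,\ell_\rho(N)\,\mathcal N_s(g,x).
\]
Under \eqref{RICH}, $|\sum_lv_l\E_x[g(X_T^{lN})]-\E_x[g(X_T)]|\le Ch^\rho\mathcal N_s(g,x)$.
\end{THM}

\begin{THM}[Optimality]\label{T3}
Fix $T$, exponents $\beta,\gamma>0$ with $\alpha+\gamma>1$, and $Z$ satisfying \A1. Both in the general and in the driftless case, there are coefficients $b,f$ satisfying \A2--\A3 for which the following holds for every integer $K\ge1$.
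\begin{trivlist}
\item[(i)] For any measurable functions $\pi_0,\dots,\pi_K$,
\[
\limsup_{N\to\infty}N^{\rho(0)}\sup_x\int\Big|p^N(T,x,y)-\sum_{k=0}^Kh^k\pi_k(x,y)\Big|dy>0 .
\]
\item[(ii)] If $d\ge2$ or $\theta=\beta$, then for any $s>0$ and any numbers $c_k(g,x)$,
\[
\limsup_{N\to\infty}N^{\rho(s)}\sup_x\sup_{\|g\|_{C_b^s}\le1}\Big|\E_x[g(X_T^N)]-\sum_{k=0}^Kh^kc_k(g,x)\Big|>0 .
\]
\end{trivlist}
\end{THM}

\begin{REM}
Under the assumptions of \cite{KM11}, Theorem \ref{T1} gives the order $q/\alpha$ in every dimension. If $\alpha\le1$ and a $C_b^q$ drift is added, it gives the order $q$. We have $q/\alpha>q-d-4$ unless $\alpha>1$ and $q\ge\alpha(d+4)/(\alpha-1)$. When $q-d-4>q/\alpha$, Theorem \ref{T3} shows that the order $q-d-4$ cannot be reached with coefficients independent of $N$.
\end{REM}

\begin{REM}
Let $b,f,g\in C_b^\beta$, with $\alpha\ge1$ or $b\equiv0$. Theorem \ref{T2} gives
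\[
\mathcal E_1=O(h^{2\beta/\alpha})\ \text{ if }2\beta<\alpha,\qquad O(h\log N)\ \text{ if }2\beta=\alpha,\qquad O(h)\ \text{ if }2\beta>\alpha .
\]
In \cite{MP,MZ} the order one requires $\beta>\alpha$. For example, an elliptic diffusion with bounded Lipschitz coefficients has weak error $O(h\log N)$ on Lipschitz functions and on indicators of convex sets.
\end{REM}

\begin{REM}
The proof of Theorem \ref{T3} shows where the three exponents in \eqref{RHO} come from. The exponent $\kappa+s$ comes from times close to $T$, and $\alpha+\theta$ from times close to $0$. The exponent $\kappa+\theta$ comes from the correlation, over the whole time interval, between the oscillations of the density and those of the coefficients.
\end{REM}

Replacing $(b,f)$ by $(Tb,T^{1/\alpha}f)$, we assume in all the proofs that $T=1$.

\section{Stable driven equations and their Euler scheme: resolvents and associated representation}\label{S3}

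\subsection{Weighted spaces}

For $r\in[1,\infty]$ put $\|u\|_r:=\sup_xw(x)^{-1}\|u\|_{L^r(B(x,1))}$. In particular, $\|u\|_\infty$ is equivalent to $\operatorname{ess\,sup}|u|/w$, and $\|u\|_1\le C\|u\|_r$. We shall constantly use
\[
w*w\le Cw,\qquad w(x+v)\le(1+|v|)^{d+\alpha}w(x).
\]
Cutting space into unit cubes and applying Young's inequality, we get
\begin{equation}\label{YOUNG}
\|k*u\|_{r_2}\le C\|k\|_{r}\|u\|_{r_1}\quad\text{if }1+\tfrac1{r_2}=\tfrac1r+\tfrac1{r_1};\qquad \|w_j\|_r\le C2^{jd(1-1/r)} .
\end{equation}
If $\Theta$ is a homeomorphism of $\R^d$ with $\Lip(\Theta^{-1})\le2$ and $|\Theta(x)-x|\le1$, then
\begin{equation}\label{COMP}
\|u\circ\Theta\|_r\le C\|u\|_r .
\end{equation}
Here and below the constants do not depend on $r$.

Let $\chi$ be smooth and radial, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Let $S_j$ be the multiplier $\chi(2^{-j}\xi)$, and put $\Delta_0:=S_0$, $\Delta_j:=S_j-S_{j-1}$. A \emph{$j$-block} is a function with $\|u\|_1<\infty$ whose spectrum lies in $\{2^{j-1}\le|\xi|\le2^{j+1}\}$, or in $\{|\xi|\le2\}$ if $j=0$. Write $\|(n_j)\|_{s,q}:=\|(2^{js}n_j)_{j\ge0}\|_{\ell^q}$. Let $\B^s_{r,q}$ be the Banach space of tempered distributions with norm $\|(\|\Delta_ju\|_r)\|_{s,q}$. By \eqref{YOUNG},
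\begin{equation}\label{BERN}
\B^{s+d/r_1-d/r_2}_{r_1,q}\subset\B^s_{r_2,q},\qquad r_1\le r_2 .
\end{equation}

We call $(s,q)$, and the spaces $\B^s_{r,q}$, \emph{admissible} if
\[
q=1\ \text{ and }-\kappa\le s<\theta,\qquad\text{or}\qquad q=\infty\ \text{ and }-\kappa<s\le\theta .
\]
Every admissible space contains $\B_+:=\B^\theta_{\infty,\infty}$ and is contained in $\B_-:=\B^{-\kappa}_{1,1}$. Each proof uses finitely many admissible pairs $(s,q)$, among them $(-\kappa,1)$ and $(\theta,\infty)$. The parameters $\lambda_0,h_0,c$ below are chosen to suit all of them. Set
\[
\omega_{ij}:=2^{-j\kappa-(i-j)^+\theta},\qquad\Omega_{ij}:=\I_{|i-j|\le4}+\omega_{ij}.
\]

\begin{LEM}\label{SCHUR}
Let $(s,q)$ be admissible and $i_0\ge0$. On sequences normed by $\|(2^{s(j\vee i_0)}n_j)\|_{\ell^q}$, the matrix $(\omega_{ij}\I_{j\ge i_0})$ has norm at most $C(1+i_0)2^{-\kappa i_0}$. In particular, if $\|\Delta_iu_j\|_r\le\Omega_{ij}n_j$ for all $i,j$, then
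\begin{equation}\label{SYN}
\Big\|\sum_ju_j\Big\|_{\B^s_{r,q}}\le C\|(n_j)\|_{s,q},
\end{equation}
and the series converges in $\B_-$ when the right hand side is finite.
\end{LEM}

\begin{proof}
Let $j\ge i_0$ and $i'=i\vee i_0$. The weighted entry $2^{s(i'-j)}\omega_{ij}$ equals
\[
2^{-\kappa i'}2^{-(s+\kappa)(j-i')}\quad\text{if }i\le j,\qquad 2^{-\kappa j}2^{-(\theta-s)(i-j)}\quad\text{if }i>j .
\]
Sum over $i$ if $q=1$, and over $j$ if $q=\infty$. For \eqref{SYN} take $i_0=0$.
\end{proof}

\subsection{Euler scheme}

Put $\gamma_1:=\gamma\wedge1$ and $\delta:=\min(\beta,\gamma_1,\alpha+\gamma_1-1)\in(0,\alpha\wedge1]$. The following lemma is proved in Appendix \ref{APA}.

\begin{LEM}[One step]\label{STEP}
For $h$ small enough, every $j$-block $u$ satisfies, with $t:=h2^{j\alpha}$,
\begin{gather}
\|Q_hu\|_r\le C(1+t)^{-1}\|u\|_r,\qquad\|u-Q_hu\|_r\le Ch2^{j\ba}\|u\|_r,\label{Q1}\\
\|[Q_h,\Delta_i]u\|_r\le Ct(1+t)^{-2}\big(2^{-j\delta}\I_{|i-j|\le4}+\omega_{ij}\big)\|u\|_r .\label{Q2}
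\end{gather}
\end{LEM}

It follows that
\begin{equation}\label{Q3}
\|\Delta_iQ_hu\|_r\le C(1+t)^{-1}\Omega_{ij}\|u\|_r .
\end{equation}
By \eqref{SYN}, the formula $Q_hu=\sum_jQ_h\Delta_ju$ defines $Q_h$ as a bounded operator on every admissible space, uniformly in $h$. For $\lambda\in\mathbb C$ let
\[
M_h:=h^{-1}(I-e^{-\lambda h}Q_h),\qquad M_0:=\Op(\lambda+a),\qquad\mu_j:=2^{j\alpha}\wedge h^{-1},
\]
with $\mu_j=2^{j\alpha}$ if $h=0$. The next estimate is proved in Appendix \ref{APB}.

\begin{PROP}[Resolvent of the scheme]\label{RES}
Let $(s,q)$ be admissible. For every large enough $\lambda_0\ge1$ there is $h_0>0$ with the following property. If $0<h\le h_0$ and $\lambda=\lambda_0+i\tau$ with $|\tau|\le\pi/h$, the series
\[
G_h:=M_h^{-1}=h\sum_{n\ge0}e^{-\lambda nh}Q_h^n
\]
converges absolutely in the operator norm of $\B^s_{r,q}$, and $u=G_hg$ satisfies
\begin{equation}\label{SCHAUDER}
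\Big\|\Big((\mu_j+|\lambda|^{\alpha/\ba})\|\Delta_ju\|_r+\|M_h\Delta_ju\|_r\Big)\Big\|_{s,q}\le C\|g\|_{\B^s_{r,q}} .
\end{equation}
\end{PROP}

From now on $\lambda=\lambda_0+i\tau$. The term $n=0$ of the series has no smoothing effect, so we work with
\[
\widetilde G_h:=G_h-hI=e^{-\lambda h}Q_hG_h .
\]
For $m\ge1$ we have $\widetilde G_h^{2m+1}=h^{2m+1}\sum_{n>2m}\binom{n-1}{2m}e^{-\lambda nh}Q_h^n$. Extracting the Fourier coefficient of index $N=1/h>2m$ gives
\begin{equation}\label{INV}
Q_h^N=\Upsilon(h)\int_{|\tau|\le\pi/h}e^\lambda\,\widetilde G_h^{2m+1}d\tau,\qquad\Upsilon(z):=\frac{(2m)!}{2\pi\prod_{k=1}^{2m}(1-kz)} .
\end{equation}

\subsection{Stable driven equation}

\begin{PROP}[Resolvent of the equation]\label{RES0}
For each $\tau\in\R$ there is a bounded operator $G_0$ on $\B_-$, norm continuous in $\tau$, such that $u=G_0g$ satisfies \eqref{SCHAUDER} with $h=0$, and $\sum_jM_0\Delta_ju=g$ in $\B_-$. Equation \eqref{SDE} is weakly well posed, and $X^N_1\to X_1$ in law.
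\end{PROP}

\begin{proof}
The coefficients are bounded and continuous. Hence the Euler schemes are tight and their limit points are weak solutions, see \cite{KP}.

Let $g$ be a finite sum of blocks and $u_h=G_hg$. By \eqref{SCHAUDER},
\[
\|\Delta_ju_h\|_\infty+\|M_h\Delta_ju_h\|_\infty\le C2^{-j\theta}\|g\|_{\B_+}.
\]
So along a subsequence $h\to0$, $u_h$ converges boundedly and locally uniformly to some $u$. On $j$-blocks, $M_h\to M_0$ in norm, by the power series \eqref{SERIES} below and Lemma \ref{KER}(i). Thus $M_h\Delta_ju_h\to M_0\Delta_ju$ pointwise. By Fatou's lemma $u$ satisfies \eqref{SCHAUDER} with $h=0$. By dominated convergence $g=\sum_jM_0\Delta_ju$, and this series converges uniformly.

Let $X$ be any solution of the martingale problem for $-\Op(a)$. Applying Dynkin's formula to $S_Ju\in C_b^\infty$ and letting $J\to\infty$, we get
\[
\E[u(X_0)]=\E\int_0^\infty e^{-\lambda t}g(X_t)dt .
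\]
As $g$ and $\tau$ vary, this determines the one dimensional marginals of $X$. Uniqueness in law follows \cite[Theorem 4.4.2]{EK}, and with it the convergence of the scheme. The identity also shows that $u=:G_0g$ does not depend on the subsequence and is linear in $g$.

We extend $G_0$ to $\B_-$ by density. Applying Fatou's lemma to $G_0S_Jg$ gives \eqref{SCHAUDER} in the other admissible spaces. The identity $\sum_jM_0\Delta_jG_0=I$ extends to $\B_-$ by \eqref{SYN} and Lemma \ref{POW} below with $k=0$. Finally,
\[
G_h(\lambda)-G_h(\lambda')=h^{-1}(e^{-\lambda h}-e^{-\lambda'h})G_h(\lambda)Q_hG_h(\lambda')
\]
has norm at most $C|\lambda-\lambda'|$ on $\B_-$, and this bound passes to the limit.
\end{proof}

\section{Proof of the main results}\label{S4}

In Subsection \ref{S41} we derive Theorems \ref{T1} and \ref{T2} from two lemmas, which are proved in Subsection \ref{S42}. Subsection \ref{S43}, on optimality, is independent of the rest.

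\subsection{Proof of Theorems \ref{T1} and \ref{T2}}\label{S41}

Fix $s\in(-\kappa,\theta]$ and put $\rho=\rho(s)>0$. On blocks,
\begin{equation}\label{SERIES}
M_h-M_0=\sum_{k\ge1}\frac{(-h)^k}{(k+1)!}\Op\big((\lambda+a)^{k+1}\big).
\end{equation}
We keep this perturbation at low frequencies only, and we replace $h$ by a complex number $z$. Let $L_J:=2^{J\ba}$, and fix $J_0$ with $L_{J_0}\ge\lambda_0$. For $J\ge J_0$, $|\tau|\le L_J$ and $z\in D_J:=\{|z|<c/L_J\}$, define
\begin{align*}
E_J(z)&:=\sum_{j\le J}\sum_{k\ge1}\frac{(-z)^k}{(k+1)!}\Op\big((\lambda+a)^{k+1}\big)\Delta_jG_0,\\
R_J(z)&:=S_J\big[G_0(I+E_J(z))^{-1}-zI\big].
\end{align*}

\begin{LEM}[Smoothing]\label{SMOOTH}
If $c\in(0,h_0\wedge1]$ is small enough, $R_J$ is well defined on the admissible spaces, holomorphic in $z\in D_J$ and continuous in $\tau$. Let $V$ be either $R_J(z)$, or $\widetilde G_h$ with $h\le h_0$ and $|\tau|\le\pi/h$. If $0\le\eta\le\alpha$ and $(s',q)$, $(s'+\eta,q)$ are admissible, then
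\begin{equation}\label{SM1}
\|V\|_{\B^{s'}_{r,q}\to\B^{s'+\eta}_{r,q}}\le C|\lambda|^{-(\alpha-\eta)/\ba}.
\end{equation}
There is an integer $m\ge1$, depending only on $d$ and the exponents, such that
\begin{equation}\label{SM2}
\|V^m\|_{\B_-\to\B_+}\le C|\lambda|^{-\rho-2}.
\end{equation}
\end{LEM}

\begin{LEM}[Comparison of the resolvents]\label{DIFF}
Let $J\ge J_0$ and $|\tau|\le L_J$. Let $(U,V)$ be either $(R_{J+1}(z),R_J(z))$ with $z\in D_{J+1}$, or $(\widetilde G_h,R_J(h))$ with $h\in D_J$, $h>0$. Then
\begin{equation}\label{D}
\|U-V\|_{\B^s_{1,\infty}\to\B_-}\le C2^{-J(\kappa+s)},\qquad\|U-V\|_{\B_+\to\B^0_{\infty,1}}\le C2^{-J(\theta+\alpha\wedge\kappa)} .
\end{equation}
\end{LEM}

Decrease $c$ so that $4mc\le1$. Then $\Upsilon$ is bounded on the discs $D_J$. In this subsection $\|\cdot\|$ is the operator norm from $\B^s_{1,\infty}$ to $\B^0_{\infty,1}$.

\medskip\noindent\textit{Step 1: holomorphic approximations.} For $(U,V)$ as in Lemma \ref{DIFF}, write
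\[
U^{2m+1}-V^{2m+1}=\sum_{k=0}^{2m}U^k(U-V)V^{2m-k}.
\]
If $k\ge m$, we use the boundedness of $V$ on $\B^s_{1,\infty}$, then the first bound in \eqref{D}, then \eqref{SM2} for $U$. If $k<m$, we use \eqref{SM2} for $V$, then the second bound in \eqref{D}, then the boundedness of $U$ on $\B^0_{\infty,1}$. In view of \eqref{RHO},
\begin{equation}\label{POWDIFF}
\|U^{2m+1}-V^{2m+1}\|\le CL_J^{-\rho}|\lambda|^{-\rho-2}.
\end{equation}
By analogy with \eqref{INV}, define the holomorphic functions
\[
F_J(z):=\Upsilon(z)\int_{|\tau|\le L_J}e^\lambda R_J(z)^{2m+1}d\tau,\qquad z\in D_J .
\]
Put $\Psi_{J_0}:=F_{J_0}$ and $\Psi_{J+1}:=F_{J+1}-F_J$. We apply \eqref{POWDIFF} where $|\tau|\le L_J$, and \eqref{SM2} on the rest of the integration range and for $\Psi_{J_0}$. This gives
\begin{equation}\label{KEY}
\sup_{D_J}\|\Psi_J\|\le CL_J^{-\rho},\qquad\|Q_h^N-F_J(h)\|\le CL_J^{-\rho}\quad\text{if }h=1/N\in D_J .
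\end{equation}

\noindent\textit{Step 2: Cauchy's inequalities.} Write $\Psi_J(z)=\sum_k\Psi_{J,k}z^k$. By \eqref{KEY}, $\|\Psi_{J,k}\|\le Cc^{-k}L_J^{k-\rho}$. Hence
\[
P_k:=\sum_{J\ge J_0}\Psi_{J,k},\qquad0\le k<\rho,
\]
are bounded operators which do not depend on $N$. Suppose $hL_{J_0}\le c/2$, and let $J_h$ be the largest $J$ with $hL_J\le c/2$. Then
\[
Q_h^N-\sum_{k<\rho}h^kP_k=\big(Q_h^N-F_{J_h}(h)\big)+\sum_{J\le J_h}\sum_{k\ge\rho}h^k\Psi_{J,k}-\sum_{k<\rho}\sum_{J>J_h}h^k\Psi_{J,k}.
\]
The first and the third terms are $O(h^\rho)$. In the second one, the indices $k>\rho$ contribute at most
\[
C\sum_{J\le J_h}L_J^{-\rho}(hL_J)^{\lfloor\rho\rfloor+1}\le Ch^\rho .
\]
If $\rho$ is an integer, the index $k=\rho$ contributes at most $C(1+J_h)h^\rho$. Therefore
\begin{equation}\label{OPEXP}
\Big\|Q_h^N-\sum_{0\le k<\rho}h^kP_k\Big\|\le Ch^\rho\ell_\rho(N).
\end{equation}
The same decomposition holds for the steps $h/l$ with the same index $J_h$. Under \eqref{RICH} the terms with $1\le k\le\rho$ cancel, so that
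\begin{equation}\label{OPRICH}
\Big\|\sum_lv_lQ_{h/l}^{lN}-P_0\Big\|\le Ch^\rho .
\end{equation}

\noindent\textit{Step 3: densities.} By \eqref{STAB} in Appendix \ref{APA}, the one step density of the scheme is bounded by $C_hw(y-x)$, and it is jointly continuous. Hence $p^N(1,x,y)$ is continuous and bounded by $C_Nw(y-x)$. This takes care of the bounded set of values of $N$ excluded in Step 2.

Since $|\Delta_j\delta_0|\le Cw_j$, the Dirac mass $\delta_0$ belongs to $\B^0_{1,\infty}$. The formula $Q_hu=\lim_JQ_hS_Ju$ shows that $Q_h^N\delta_0=p^N(1,\cdot,0)$. Also, $|u(x)|\le Cw(x)\|u\|_{\B^0_{\infty,1}}$. Thus \eqref{OPEXP} and \eqref{OPRICH} with $s=0$ give the estimates of Theorem \ref{T1} at $y=0$, with $\pi_k(\cdot,0):=P_k\delta_0$ and with $\pi_0$ in place of $p$. The assumptions are translation invariant, so the same holds for every $y$ with the same constants.

By induction on $k$, $\pi_k$ is the uniform limit of the continuous functions $N^k(p^N-\sum_{i<k}h^i\pi_i)$, so it is continuous. Moreover $p^N(1,x,\cdot)\to\pi_0(x,\cdot)$ in $L^1$. By Proposition \ref{RES0}, $\pi_0(x,\cdot)$ is the density of $X_1$. This proves Proposition \ref{EXIST} and Theorem \ref{T1}.

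\medskip\noindent\textit{Step 4: test functions.} We may assume $0<s\le\theta$, because $\rho(s)=\rho(\theta)$ for $s\ge\theta$. At distance at least one from the support of $\vartheta$ we have $|\Delta_j(\vartheta g)|\le C2^{-js}\|\vartheta g\|_{L^1}w$. Hence $\|\vartheta g\|_{\B^s_{1,\infty}}\le C\|\vartheta g\|_{B^s_{1,\infty}}$. By Step 3, $P_0(\vartheta g)(x)=\E_x[(\vartheta g)(X_1)]$. We apply \eqref{OPEXP} and \eqref{OPRICH}, after translation, to each $\vartheta(\cdot-y)g$. Summing over $y\in\mathbb Z^d$ gives Theorem \ref{T2}.\qed

\subsection{Proofs of the technical Lemmas}\label{S42}

We need the following estimate, proved in Appendix \ref{APC}. When $\alpha<1$ the drift term alone is not controlled by $2^{j\alpha}\|u\|_r$, which is why $M_0u$ appears on the right hand side.

\begin{LEM}\label{POW}
Let $u$ be a $j$-block, $L\ge2^{j\ba}$ and $|\lambda|\le2L$. For all $i,k\ge0$,
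\[
\big\|\Delta_i\Op\big((\lambda+a)^{k+1}\big)u\big\|_r\le C^{k+1}L^k\,\Omega_{ij}\big(\|M_0u\|_r+2^{j\alpha}\|u\|_r\big).
\]
\end{LEM}

\begin{proof}[Proof of Lemma \ref{SMOOTH}]
By Lemma \ref{POW}, \eqref{SYN} and Proposition \ref{RES0}, the series $E_J(z)$ converges on each admissible space, and its norm is at most $C|z|L_J\le Cc$. We choose $c$ so that this is at most $1/2$. Then $(I+E_J)^{-1}$ has norm at most $2$, and $R_J$ is holomorphic. It is continuous in $\tau$ because it involves $G_0$ only through finitely many operators $\Delta_jG_0$.

We now use the inequality $2^{j\alpha}+|\lambda|^{\alpha/\ba}\ge2^{j\eta}|\lambda|^{(\alpha-\eta)/\ba}$. Together with \eqref{SCHAUDER}, it gives \eqref{SM1} for $G_0$. It gives \eqref{SM1} for $zS_J$ because $|z|(2^{j\alpha}+|\lambda|^{\alpha/\ba})\le C$ for $j\le J+1$. So \eqref{SM1} holds for $R_J$. For $\widetilde G_h=e^{-\lambda h}\sum_jQ_h\Delta_jG_h$ it follows from \eqref{Q3}, \eqref{SYN} and \eqref{SCHAUDER}, since
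\[
(1+h2^{j\alpha})(\mu_j+|\lambda|^{\alpha/\ba})\ge2^{j\alpha}+|\lambda|^{\alpha/\ba}.
\]

To get \eqref{SM2} we iterate \eqref{SM1}. Finitely many factors $V$ lead from $\B_-$ to $\B^0_{1,1}$. Let $\eta=(\alpha\wedge\theta)/2$. By \eqref{BERN}, one factor maps $\B^0_{r_1,1}$ into $\B^\eta_{r_1,1}\subset\B^0_{r_2,1}$ whenever $0\le d/r_1-d/r_2\le\eta$. So finitely many more factors lead to $\B^0_{\infty,1}\subset\B^0_{\infty,\infty}$, and then, with $q=\infty$, to $\B_+$. Each further factor gains $|\lambda|^{-\alpha/\ba}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{DIFF}]
Put $\Pi_J:=\sum_{j>J}M_0\Delta_jG_0$. Let $(s_1,\infty)$ and $(s_2,1)$ be admissible with $s_2<s_1$. Lemma \ref{POW}, \eqref{SYN} and \eqref{SCHAUDER} give
\begin{equation}\label{HIGH}
\|Y\|_{\B^{s_1}_{r,\infty}\to\B^{s_2}_{r,1}}\le C2^{-J(s_1-s_2)}
\end{equation}
for $Y=\Pi_J$ and for $Y=E_{J+1}-E_J$. The same bound is clear for $Y=I-S_J$.

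By \eqref{SERIES} and Proposition \ref{RES0}, $M_hS_JG_0=I+E_J(h)-\Pi_J$. We multiply by $G_h$ on the left and by $(I+E_J(h))^{-1}$ on the right, and obtain
\[
\widetilde G_h-R_J(h)=\widetilde G_h\Pi_J(I+E_J)^{-1}+h\big[\Pi_J(I+E_J)^{-1}-(I-S_J)\big].
\]
The definition of $R_J$ gives
\[
R_{J+1}-R_J=-S_JG_0(I+E_J)^{-1}(E_{J+1}-E_J)(I+E_{J+1})^{-1}+\Delta_{J+1}\big[G_0(I+E_{J+1})^{-1}-zI\big].
\]
In both identities the second term has norm at most $C2^{-J(\alpha+s_1-s_2)}$ from $\B^{s_1}_{r,\infty}$ to $\B^{s_2}_{r,1}$, because $h,|z|\le2^{-J\alpha}$. So it satisfies \eqref{D}. For the first term, the first bound in \eqref{D} follows from \eqref{HIGH} with $(s_1,s_2,r)=(s,-\kappa,1)$. The second bound follows from \eqref{HIGH} with $(s_1,s_2,r)=(\theta,-(\alpha\wedge\kappa),\infty)$, since $\widetilde G_h$ and $G_0$ map $\B^{-(\alpha\wedge\kappa)}_{\infty,1}$ boundedly into $\B^0_{\infty,1}$ by \eqref{SM1}.
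\end{proof}

\subsection{Proof of Theorem \ref{T3}}\label{S43}

\noindent\textit{Step 1: coefficients with one frequency.} Multiplying $f$ by a constant, we may assume that $\psi(e_1)=1$, where $(e_i)$ is the canonical basis. For a large real number $n$ let
\[
f_n(x):=(1-2n^{-\beta}\cos nx_1)^{1/\alpha}I,\qquad b_n(x):=b_0-2n^{-\gamma}(e_1\sin nx_1+e_2\cos nx_1).
\]
Here $b_0=e_1$ if $\ba>\alpha$, and $b_0=0$ otherwise. Terms involving the second coordinate are omitted if $d=1$. Terms containing $\gamma$ are omitted in the driftless case. These coefficients satisfy \A2--\A3 uniformly in $n$. The symbol is
\[
a(x,\xi)=a_0(\xi)-c_+(\xi)e^{inx_1}-c_-(\xi)e^{-inx_1},
\]
where $a_0(\xi)=\psi(\xi)-ib_0\cdot\xi$ and $c_\pm(\xi)=n^{-\beta}\psi(\xi)-n^{-\gamma}(\pm\xi_1+i\xi_2)$.

Fix $\eta>0$. Consider the scheme started at $0$ with step $h=\eta n^{-\ba}$, where $n\to\infty$ in such a way that $1/h$ is an integer. Let $\phi_k$ be its characteristic function at time $t_k$. Conditioning on the position at time $t_k$, we get $\phi_{k+1}(\xi)=\E[\exp(i\xi\cdot X^N_{t_k}-ha(X^N_{t_k},\xi))]$. Hence, as long as $h|c_\pm(\xi)|\le1$,
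\begin{equation}\label{DUH}
\phi_k(\xi)=e^{-t_ka_0(\xi)}+h\sum_{k'<k}e^{-(t_k-t_{k'})a_0(\xi)}\sum_\pm\Big[c_\pm(\xi)\phi_{k'}(\xi\pm ne_1)+O(h|c_\pm(\xi)|^2)\Big].
\end{equation}
Let $e_*=e_2$ if $d\ge2$, and $e_*=e_1$ if $d=1$. Take $\xi^0\in\{0,e_*\}$ and put $\xi^l=\xi^0+lne_1$. We have $c_\pm(\xi^0)=O(n^{-\theta})$ and $hn^\alpha\le\eta$. For $l=\pm1,\pm2$ we have $\operatorname{Re}a_0(\xi^l)\ge n^\alpha/2$ and $c_\pm(\xi^l)=O(n^{\alpha-\kappa})$. Since $|\phi_k|\le1$, \eqref{DUH} gives for $t_k\le1$
\begin{equation}\label{CRUDE}
\phi_k(\xi^0)=e^{-t_ka_0(\xi^0)}+O(n^{-\theta}),\qquad\phi_k(\xi^l)=e^{-t_ka_0(\xi^l)}+O(n^{-\kappa}),\quad l=\pm1,\pm2 .
\end{equation}
Next, $c_\mp(\xi^{\pm1})=n^{\alpha-\kappa}(\varpi+o(1))$ with $\varpi\in\{1,2\}$, and
\[
n^\alpha h\sum_{k\ge1}e^{-t_ka_0(\xi^{\pm1})}=\frac{n^\alpha h}{e^{ha_0(\xi^{\pm1})}-1}\longrightarrow\Gamma(\eta):=
\begin{cases}\eta/(e^\eta-1)&\text{if }\ba=\alpha,\\ \I_{\eta\in2\pi\N}&\text{if }\ba>\alpha.\end{cases}
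\]
Indeed, $ha_0(\xi^{\pm1})$ tends to $\eta$ in the first case. In the second case it equals $\mp i\eta+hn^\alpha(1+o(1))$, and $hn^\alpha\to0$.

Insert \eqref{CRUDE} into \eqref{DUH} at $\xi^{\pm1}$. The frequency $\xi^{\pm2}$ and the quadratic remainder contribute $O(n^{\alpha-\kappa}t_ke^{-t_kn^\alpha/2}+n^{-2\kappa})$. In the remaining term, $\phi_{k'}(\xi^0)=e^{-t_ka_0(\xi^0)}+O(t_k-t_{k'}+n^{-\theta})$. So, uniformly for $n^{-\alpha/2}\le t_k\le1$,
\begin{equation}\label{FINE}
\phi_k(\xi^{\pm1})=e^{-t_ka_0(\xi^{\pm1})}+n^{-\kappa}\big(\varpi\Gamma(\eta)e^{-t_ka_0(\xi^0)}+o(1)\big).
\end{equation}
Let $\phi$ be the characteristic function at time $1$. For $\xi^0=0$, \eqref{FINE} gives
\begin{equation}\label{LB1}
\phi(ne_1)=n^{-\kappa}\big(\varpi\Gamma(\eta)+o(1)\big).
\end{equation}
For $\xi^0=e_*$, we return to \eqref{DUH} at $\xi^0$. We use \eqref{FINE} for times at least $n^{-\alpha/2}$, and \eqref{CRUDE} for earlier times. Since $h\sum_{t_k<1}e^{t_k(a_0(e_*)-a_0(\xi^{\pm1}))}=h+n^{-\alpha}(\Gamma(\eta)+o(1))$, we find
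\begin{equation}\label{LB2}
e^{a_0(e_*)}\phi(e_*)=1+(c_++c_-)(e_*)\big[h+\Gamma(\eta)(n^{-\alpha}+\varpi n^{-\kappa})\big]+o(n^{-\theta-\alpha\wedge\kappa}).
\end{equation}
Here $(c_++c_-)(e_*)=2n^{-\beta}\psi(e_*)-2in^{-\gamma}\I_{d\ge2}$. Its modulus is at least $C^{-1}n^{-\theta}$ if $d\ge2$ or $\theta=\beta$.

\medskip\noindent\textit{Step 2: removing the polynomials.} Let $v_1,\dots,v_{K+2}$ be the coefficients of the divided difference at the nodes $1,1/2,\dots,1/(K+2)$. They are all nonzero, and $\sum_lv_ll^{-k}=0$ for $0\le k\le K$. We choose $\eta$ such that
\[
\sum_lv_l\Gamma(\eta/l)\ne0\quad\text{for every }K\ge1 .
\]
If $\ba>\alpha$, the choice $\eta=2\pi$ works. If $\ba=\alpha$, each of these sums is analytic in $\eta>0$, and its last term dominates as $\eta\to\infty$. So only countably many $\eta$ are excluded.

Given $N$, take $n=(\eta N)^{1/\ba}$ and put $\Lambda_N(g):=\sum_lv_l\E_0[g(X_1^{lN})]$, with the coefficients $(b_n,f_n)$. The scheme with $lN$ steps corresponds to the parameter $\eta/l$. By \eqref{LB1} and \eqref{LB2} there is $c_K>0$ such that, for large $N$,
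\begin{equation}\label{LB3}
|\Lambda_N(e^{inx_1})|\ge c_Kn^{-\kappa},\qquad|\Lambda_N(e^{ie_*\cdot x})|\ge c_Kn^{-\theta-\alpha\wedge\kappa},
\end{equation}
the second bound holding under the condition in (ii).

\medskip\noindent\textit{Step 3: a single pair of coefficients.} For each large $N$ choose $r_N$ so that each of the above schemes with $lN$ steps, $l\le N$, stays in $B(0,r_N)$ with probability at least $1-e^{-N}$. Choose disjoint balls $B(x_N,r_N+2)$. Let $(b,f)$ equal $(b_n,f_n)(\cdot-x_N)$ on $B(x_N,r_N)$, and $(b_0,I)$ outside the balls $B(x_N,r_N+1)$. In between we interpolate by cutoff functions with uniformly bounded derivatives. Then \A2--\A3 hold. For the schemes started at $x_N$, the bounds \eqref{LB3} persist with $c_K/2$ in place of $c_K$.

The weights $v_l$ annihilate polynomials in $h$ of degree at most $K$. If (i) failed, we would therefore have $\Lambda_N(e^{inx_1})=o(N^{-\kappa/\ba})$, which contradicts \eqref{LB3}. For (ii), apply the same argument to the real and imaginary parts of $n^{-s}e^{inx_1}$ and $e^{ie_*\cdot x}$, which are bounded in $C_b^s$.\qed

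\section{Extensions and conclusion}\label{S5}

Three extensions follow directly from the proofs. First, if $\ba=\alpha$ and $T\le1$, the coefficients of $(T^{-1/\alpha}X_{Tt})_{t\ge0}$ satisfy \A2--\A3 uniformly in $T$. The remainder in Theorem \ref{T1} is then bounded by
\[
CN^{-\rho}\ell_\rho(N)\,\frac{T}{(T^{1/\alpha}+|y-x|)^{d+\alpha}},
\]
with $C$ independent of $T$. Second, \eqref{OPEXP} holds for negative $s>-\kappa$. Applied to derivatives of $\delta_0$, it gives an expansion of order $(\kappa-k)/\ba$ for the derivatives in $y$ of order $k<\kappa$. Third, if $f$ is constant, \eqref{NU} holds for every $\beta$ as soon as the non degenerate measure $\mu$ has a bounded density. For $\gamma<1$ and autonomous drifts, we then recover the exponents of \cite{FM,JM} when $\alpha>1$. When $\alpha\le1$ we obtain the order $\alpha+\gamma-1$ for densities and $\alpha+2\gamma-1$ for $\gamma$-H\"older test functions.

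Some questions are not settled here. We do not prove that the logarithm at integer orders is needed; for the extrapolated schemes it is absent, and the upper and lower bounds match exactly. We do not claim that $\rho(s)$, $s>0$, is optimal when $d=1$ and $\gamma<\beta$. For $\alpha=2$ our weight is polynomial rather than Gaussian. Finally, singular spectral measures and time dependent coefficients are outside the scope of the argument.

\appendix

\section{Proof of the controls on one step of the scheme (Lemma \ref{STEP})}\label{APA}

Let $\cA$ be the space of functions $\sigma(\xi)$ whose inverse Fourier transform satisfies $|\check\sigma|\le Cw$. We norm it by a suitable multiple of $\sup|\check\sigma|/w$. Since $w*w\le Cw$, it is a Banach algebra, and it contains $C_c^\infty$.

When we deal with $j$-blocks, $\varphi\in C_c^\infty$ is a fixed cutoff. If $j\ge1$, it equals $1$ near $\{1/2\le|\xi|\le2\}$ and vanishes near $0$. If $j=0$, it equals $1$ near $\{|\xi|\le2\}$. For a $j$-block $u$,
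\begin{equation}\label{KERNEL}
\Op(\sigma)u(x)=\int k(x,z)u(x-z)dz,\qquad|k(x,z)|\le C\|\sigma(x,2^j\cdot)\varphi\|_\cA\,w_j(z),
\end{equation}
where $k(x,\cdot)$ is the inverse Fourier transform of $\sigma(x,\cdot)\varphi(2^{-j}\cdot)$. Here $\varphi$ may be replaced by any of its powers. Let $K_t(x,\cdot)$ be the inverse Fourier transform of $e^{-t\psi_x}\varphi$. If $\varphi$ does not vanish near $0$, we only consider $t\le1$.

\begin{LEM}\label{KER}
(i) For any $\varphi\in C_c^\infty$, the map $x\mapsto\psi_x\varphi$ belongs to $C_b^\beta(\R^d;\cA)$.

(ii) For all $m,n\ge0$ and $0<\beta'\le\beta$, with constants depending on $m$ and $n$,
\[
|\nabla_z^mK_t(x,z)|+|\partial_tK_t(x,z)|\le C(1+t)^{-n}w(z),\qquad[\nabla_z^mK_t(\cdot,z)]_{\beta'}\le Ct(1+t)^{-n}w(z).
\]
\end{LEM}

\begin{proof}
Point (i) is clear for $\alpha=2$. For $\alpha<2$, the inverse Fourier transform of $\psi_x\varphi$ is
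\[
\tfrac12\int\big(2\check\varphi(z)-\check\varphi(z+v)-\check\varphi(z-v)\big)\nu_x(v)dv .
\]
Since $\check\varphi$ is a Schwartz function, $\int|2\check\varphi(z)-\check\varphi(z+v)-\check\varphi(z-v)||v|^{-d-\alpha}dv\le Cw(z)$. So (i) follows from \eqref{NU}.

For (ii), we first note that the density $\widetilde p_x$ of $f(x)Z_1$ satisfies
\begin{equation}\label{STAB}
|\nabla^n\widetilde p_x|\le C_nw,\qquad n\ge0 .
\end{equation}
This is clear for $\alpha=2$. Otherwise we split $\nu_x$ at $|v|=1$. The exponent of the small jumps is smooth, has polynomially bounded derivatives and is at least $C^{-1}|\xi|^\alpha-C$. Their law thus has a density in the Schwartz class, uniformly in $x$. The large jumps have a compound Poisson law, which is bounded by $\delta_0+Cw(v)dv$ because $w*w\le Cw$. Convolving the two laws gives \eqref{STAB}.

Derivatives in $z$ multiply $\varphi$ by a polynomial, so we may take $m=0$. Let $\varphi_1\in C_c^\infty$ equal $1$ on the support of $\varphi$, and vanish near $0$ if $\varphi$ does. Then $e^{-t\psi_x}\varphi=\varphi\exp(-t\psi_x\varphi_1)$. For $t\le1$, (ii) follows from (i) and the exponential series. Let $t\ge1$. By \eqref{STAB} and scaling, $\||\xi|^{2n}e^{-t\psi_x}\|_\cA\le Ct^{1-2n/\alpha}$. Since $|\xi|^{-2n}\varphi\in\cA$, the norm of $e^{-t\psi_x}\varphi$ decays faster than any power of $t$. The same is true with $\varphi_1$. Derivatives in $t$ or $x$ multiply $e^{-t\psi_x}\varphi$ by polynomials in $t$, $\psi_x\varphi_1$ and the $x$-derivatives of $\psi_x\varphi_1$. The H\"older increments are then bounded using (i) and
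\[
(e^{-t\psi_x}-e^{-t\psi_{x'}})\varphi=\int_0^t(\psi_{x'}-\psi_x)\varphi\cdot e^{-t'\psi_x}\varphi_1\cdot e^{-(t-t')\psi_{x'}}\varphi_1\,dt' .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{STEP}]
Put $B(x):=2^jhb(x)$. On $j$-blocks, the kernel \eqref{KERNEL} of $Q_h$ is
\[
k(x,z)=2^{jd}K_t(x,2^jz+B(x)).
\]
Since $2^jh=t2^{j(1-\alpha)}$, we have
\begin{equation}\label{SHIFT}
|B(x+v)-B(x)|\le Ct2^{-j\delta}(1+2^j|v|).
\end{equation}
Below, $n$ is arbitrarily large, so that powers of $1+t$ can be absorbed in $(1+t)^{-n}$.

\medskip\noindent\textit{Proof of \eqref{Q1}.} Let
\[
Wu(x):=\int w_j(z+hb(x))|u(x-z)|dz=(w_j*|u|)(x+hb(x)).
\]
Let $\bar b$ be a mollification of $b$ at scale $h^{1/\alpha}$. Since $\alpha+\gamma_1>1$, for small $h$ we have $h|b-\bar b|\le Ch^{1/\alpha}$, $h\Lip(\bar b)\le1/2$ and $h|\bar b|\le1$. As $2^jh^{1/\alpha}=t^{1/\alpha}$, replacing $b$ by $\bar b$ in $W$ costs a power of $1+t$. By \eqref{YOUNG} and \eqref{COMP},
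\begin{equation}\label{W}
\|Wu\|_r\le C(1+t)^{1+d/\alpha}\|u\|_r .
\end{equation}
Lemma \ref{KER} gives $|Q_hu|\le C(1+t)^{-n}Wu$, whence the first bound in \eqref{Q1}. This implies the second one if $h2^{j\ba}\ge1$. If $h2^{j\ba}<1$, use $|k(x,z)-2^{jd}\check\varphi(2^jz)|\le C(t+|B(x)|)w_j(z)$.

\medskip\noindent\textit{Proof of \eqref{Q2} for $|i-j|\le4$.} If $\varrho_i$ is the convolution kernel of $\Delta_i$, then
\[
[Q_h,\Delta_i]u(x)=\iint\varrho_i(v)\big(k(x,z)-k(x-v,z)\big)u(x-v-z)\,dz\,dv .
\]
By Lemma \ref{KER} and \eqref{SHIFT},
\[
|k(x,z)-k(x-v,z)|\le Ct(1+t)^{-n}2^{-j\delta}(1+2^j|v|)^{d+3}w_j(z+hb(x-v)).
\]
Thus $|[Q_h,\Delta_i]u|\le Ct(1+t)^{-n}2^{-j\delta}w_j*Wu$, and we conclude by \eqref{W}.

\medskip\noindent\textit{Proof of \eqref{Q2} for $|i-j|\ge5$.} Here $\Delta_iu=0$. Put $l:=i\vee j$ and
\begin{equation}\label{EPS}
\varepsilon:=2^{-l\beta}+2^{j(1-\alpha)-l\gamma}\le2\omega_{ij}.
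\end{equation}
The supports of the Fourier transforms show that
\begin{equation}\label{SPEC}
\Delta_i\big[\tilde k(\cdot,z)u(\cdot-z)\big]=0\quad\text{if $\tilde k(\cdot,z)$ is bounded with spectrum in }\{|\xi|\le2^{l-3}\}.
\end{equation}
By \eqref{W}, it is enough to find such a $\tilde k$ with
\begin{equation}\label{GOAL}
|k(x,z)-\tilde k(x,z)|\le Ct(1+t)^{-n}\varepsilon\,w_j(z+hb(x)).
\end{equation}
We use the standard bounds
\[
\sup|F-S_lF|\le C2^{-ls}[F]_s,\qquad2^{-lm}\sup|\nabla^mS_lF|\le C2^{-l(m\wedge s)}[F]_{m\wedge s},\quad m\ge1 .
\]
With all the mollifications acting on $x$, set
\[
K^\sharp:=S_lK_t,\quad B^\sharp:=S_lB,\quad k^\sharp(x,z):=2^{jd}K^\sharp(x,2^jz+B^\sharp(x)),\quad\tilde k:=S_{l-4}k^\sharp .
\]
We have $|B-B^\sharp|\le Ct\varepsilon$. So by Lemma \ref{KER}, $k-k^\sharp$ satisfies the bound in \eqref{GOAL}.

Next, $2^{-lm}\nabla_x^mk^\sharp$ is a finite sum of terms
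\[
2^{jd}\big(2^{-lm_0}\nabla_x^{m_0}\nabla_z^eK^\sharp\big)(x,2^jz+B^\sharp(x))\prod_{\iota=1}^e2^{-lm_\iota}\nabla^{m_\iota}B^\sharp(x),
\]
where $m_0\ge0$, $m_1,\dots,m_e\ge1$ and $m_0+\dots+m_e=m$. Each positive $m_\iota$, $0\le\iota\le e$, yields a factor $Ct2^{-l\delta}$. It yields a factor $Ct\varepsilon$ if $m_\iota\ge\beta\vee\gamma$. If no $m_\iota$ is that large, at least $m/(\beta\vee\gamma)$ of them are positive. Fix $m\ge\beta(\beta\vee\gamma)/\delta$. In the latter case we then gain $2^{-l\beta}\le\varepsilon$. Hence $2^{-lm}\nabla_x^mk^\sharp$ satisfies the bound in \eqref{GOAL}.

Finally, the kernel of $S_{l-4}$ is a Schwartz function at scale $2^{-l}$ whose moments of positive order vanish. Taylor's formula at order $m$ shows that $k^\sharp-\tilde k$ satisfies the same bound; we use \eqref{SHIFT} to compare the weights at $x$ and at the intermediate points. This proves \eqref{GOAL}.
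\end{proof}

\section{Control of the resolvent of the scheme (Proposition \ref{RES})}\label{APB}

In this appendix $M_h=h^{-1}(I-\zeta Q_h)$, where $\zeta$ is any complex number with $|\zeta|\le1$. We put $\Lambda:=|1-\zeta|/h$.

\begin{LEM}\label{COER}
There is $\Lambda_1\ge1$ such that, for small $h$ and $\Lambda\ge\Lambda_1$, every $j$-block $u$ satisfies
\[
(\mu_j+\Lambda^{\alpha/\ba})\|u\|_r\le C\|M_hu\|_r .
\]
\end{LEM}

\begin{proof}
We first show that there is $j_0$ such that, whatever $\zeta$,
\begin{equation}\label{HF}
\mu_j\|u\|_r\le C\|M_hu\|_r,\qquad j\ge j_0 .
\end{equation}
We shall choose large constants $A$, $R$ and $j_0$, in this order, with $2^{j_0}\ge R$. Let $t=h2^{j\alpha}$. If $t\ge A$, then $\|Q_hu\|_r\le\|u\|_r/2$ by \eqref{Q1}, and \eqref{HF} follows. So assume $t<A$, and choose an integer $n$ with $A\le nt\le2A$.

Let $\bar b:=S_jb$, and let $\Theta_k$ be the $k$-th iterate of $x\mapsto x+h\bar b(x)$. We have $h\Lip(\bar b)\le Ct2^{-j\delta}$, and $|\Theta_kx-x|\le CA2^{-j\alpha}$ for $k\le n$. Hence \eqref{COMP} applies to these $\Theta_k$ if $j_0$ is large.

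For $t'\ge0$ let $P^x_{t'}$ be the convolution with $2^{jd}K_{t'}(x,2^j\cdot)$. Write $P^x_{t'}=H^x_{t'}+T^x_{t'}$, by restricting this kernel to $\{|z|\le R2^{-j}\}$ and to its complement. The function $w_j^R:=w_j\I_{|z|>R2^{-j}}$ satisfies $\|w_j^R\|_1\le CR^{-\alpha}$. Define
\[
U_kv(x):=(H^x_{kt}v)(\Theta_kx).
\]
By Lemma \ref{KER}, for any function $v$ and for our block $u$,
\begin{equation}\label{U}
\|U_kv\|_r\le C(1+kt)^{-1}\|v\|_r,\qquad\|U_0u-u\|_r\le CR^{-\alpha}\|u\|_r .
\end{equation}

Fix $x$ and $k<n$, and introduce the frozen step $\widetilde Qu:=(P_t^xu)(\cdot+h\bar b(\Theta_kx))$. Then
\[
(U_{k+1}u-U_kQ_hu)(x)=\big[(H^x_{(k+1)t}-H^x_{kt}P^x_t)u\big](\Theta_{k+1}x)+\big[H^x_{kt}(\widetilde Q-Q_h)u\big](\Theta_kx).
\]
On $j$-blocks, $P^x$ is a semigroup with $P_0^x=I$. Therefore
\[
(H^x_{(k+1)t}-H^x_{kt}P^x_t)u=(T^x_{kt}-T^x_{(k+1)t})u+T^x_{kt}(P^x_t-P^x_0)u .
\]
By the bound on $\partial_tK_t$, this is at most $Ct\,w_j^R*(|u|+w_j*|u|)$ in modulus.

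The second term only involves $(\widetilde Q-Q_h)u$ at points $x'$ with $|x'-\Theta_kx|\le R2^{-j}$. At such points
\[
|x'-x|\le C_{A,R}2^{-j\delta},\qquad2^jh|b(x')-\bar b(\Theta_kx)|\le C_Rt2^{-j\delta}.
\]
Comparing the two kernels by Lemma \ref{KER}, we get
\[
|(\widetilde Q-Q_h)u(x')|\le C_{A,R}\,t2^{-j\delta^2}(w_j*|u|)(x'+h\bar b(\Theta_kx)).
\]
So the second term is at most $C_{A,R}\,t2^{-j\delta^2}(w_j*|u|)(\Theta_{k+1}x)$. Altogether,
\begin{equation}\label{ERR}
\|U_{k+1}u-U_kQ_hu\|_r\le t\big(CR^{-\alpha}+C_{A,R}2^{-j\delta^2}\big)\|u\|_r .
\end{equation}

We now use the telescopic sum
\[
U_0u=\zeta^nU_nu+h\sum_{k<n}\zeta^kU_kM_hu+\sum_{k<n}\zeta^{k+1}(U_kQ_hu-U_{k+1}u).
\]
With \eqref{U}, \eqref{ERR} and $nh\le2A2^{-j\alpha}$, it gives
\[
\|u\|_r\le\big(CA^{-1}+CAR^{-\alpha}+C_{A,R}2^{-j\delta^2}\big)\|u\|_r+CA2^{-j\alpha}\|M_hu\|_r ,
\]
where $C$ does not depend on $A$ or $R$. We choose $A,R,j_0$ so that the bracket is at most $1/2$. This proves \eqref{HF}.

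By the second bound in \eqref{Q1}, $\Lambda\|u\|_r\le\|M_hu\|_r+C_12^{j\ba}\|u\|_r$ for some $C_1\ge1$. Put $\Lambda_1:=2C_12^{j_0\ba}$. If $\Lambda\ge2C_12^{j\ba}$, then $\Lambda\|u\|_r\le2\|M_hu\|_r$ and $\mu_j+\Lambda^{\alpha/\ba}\le2\Lambda$. Otherwise $j>j_0$, and $\Lambda^{\alpha/\ba}\le C\mu_j$ because $1\le\Lambda\le2/h$. In that case \eqref{HF} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{RES}]
Let $u\in\B^s_{r,q}$, $g=M_hu$ and $n_j:=\|M_h\Delta_ju\|_r$. For fixed $h$, the norm $\|(n_j)\|_{s,q}$ is finite by \eqref{Q1}. We have
\[
M_h\Delta_iu=\Delta_ig+\sum_j[M_h,\Delta_i]\Delta_ju .
\]
Since $t(1+t)^{-2}\le h\mu_j$, \eqref{Q2} and Lemma \ref{COER} give, for $\Lambda\ge\Lambda_1$,
\[
n_i\le\|\Delta_ig\|_r+C\sum_j\big(2^{-j\delta}\I_{|i-j|\le4}+\omega_{ij}\big)\frac{\mu_j}{\mu_j+\Lambda^{\alpha/\ba}}\,n_j .
\]
We use the equivalent sequence norm of Lemma \ref{SCHUR}. The columns $j\ge i_0$ of this matrix form an operator of norm at most $C(2^{-\delta i_0}+(1+i_0)2^{-\kappa i_0})$. Fix $i_0$ so that this is at most $1/4$. The other columns form an operator of norm at most $C(i_0)\Lambda^{-\alpha/\ba}$. This is at most $1/4$ if $\Lambda\ge\Lambda_0$, for some $\Lambda_0\ge\Lambda_1$. Hence
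\[
\|(n_j)\|_{s,q}\le C\|g\|_{\B^s_{r,q}},\qquad\Lambda\ge\Lambda_0 .
\]
By Lemma \ref{COER}, \eqref{SCHAUDER} then holds with $\Lambda$ in place of $|\lambda|$. In particular $\|u\|_{\B^s_{r,q}}\le C\|M_hu\|_{\B^s_{r,q}}$.

Let $\lambda_0\ge2\Lambda_0$ and $h\lambda_0\le1$. Then $\Lambda\ge\Lambda_0$ on the whole closed disc $|\zeta|\le e^{-\lambda_0h}$. The operator $M_h$ is invertible at $\zeta=0$. By the method of continuity it is invertible on this disc. Its inverse is holomorphic near the disc, so its Taylor series $h\sum_n\zeta^nQ_h^n$ converges absolutely there. Finally, if $\zeta=e^{-\lambda h}$ with $|\tau|\le\pi/h$, then $C^{-1}|\lambda|\le\Lambda\le|\lambda|$.
\end{proof}

\section{Additional computations concerning the powers of the symbol (Lemma \ref{POW})}\label{APC}

Put $\sigma(x):=(\lambda+a(x,2^j\cdot))\varphi$. By Lemma \ref{KER}(i), $\|\sigma(x)\|_\cA\le CL$. Here we use that $\ba\ge1$ unless $b\equiv0$. By \eqref{KERNEL}, $\Op((\lambda+a)^{k+1})$ acts on $j$-blocks through the kernel associated with $\sigma^{k+1}$.

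Let first $|i-j|\ge5$, and let $l$ and $\varepsilon$ be as in \eqref{EPS}. Let $\tilde\sigma$ be obtained from $\sigma$ by applying, in the variable $x$, the multiplier $\chi((k+1)2^{4-l}\,\cdot)$. By Lemma \ref{KER}(i) and \A2,
\[
\|\tilde\sigma(x)\|_\cA\le CL,\qquad\|\sigma(x)-\tilde\sigma(x)\|_\cA\le C(k+1)^{\beta\vee\gamma}2^{j\alpha}\varepsilon .
\]
Hence $\|\sigma^{k+1}-\tilde\sigma^{k+1}\|_\cA\le C^{k+1}L^k2^{j\alpha}\omega_{ij}$. As a function of $x$, $\tilde\sigma^{k+1}$ has its spectrum in the ball of radius $2^{l-3}$. The claim follows from \eqref{SPEC} and \eqref{YOUNG}.

For $|i-j|\le4$ it is enough to bound $\|\Op((\lambda+a)^{k+1})u\|_r$. Let $\sigma_1(x,\xi):=\lambda-ib(x)\cdot\xi$. By the algebra property, replacing $\lambda+a$ by $\sigma_1$ costs at most $C^{k+1}L^k2^{j\alpha}\|u\|_r$. In particular, $v:=\lambda u-b\cdot\nabla u$ satisfies
\[
\|v\|_r\le\|M_0u\|_r+C2^{j\alpha}\|u\|_r .
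\]
The function $\sigma_1(x,2^j\cdot)^k\varphi$ is smooth with fixed compact support, and its $C_b^{d+3}$ norm is at most $C^{k+1}L^k$. So the kernel $k_1$ of $\sigma_1^k$ in \eqref{KERNEL} satisfies
\[
(1+2^j|z|)\,|k_1(x,z)|\le C^{k+1}L^kw_j(z).
\]
Moreover,
\[
\Op(\sigma_1^{k+1})u(x)=\int k_1(x,z)\Big[v(x-z)+\big(b(x-z)-b(x)\big)\cdot\nabla u(x-z)\Big]dz .
\]
We have $|b(x-z)-b(x)|\le C2^{-j\gamma_1}(1+2^j|z|)$ and $\|\nabla u\|_r\le C2^j\|u\|_r$. Since $1-\gamma_1\le\alpha$, \eqref{YOUNG} gives
\[
\|\Op(\sigma_1^{k+1})u\|_r\le C^{k+1}L^k\big(\|v\|_r+2^{j\alpha}\|u\|_r\big),
\]
which completes the proof.\qed

\begin{thebibliography}{TTW74}\small

\bibitem[BT96]{BT} V. Bally and D. Talay. The law of the Euler scheme for stochastic differential equations II. Convergence rate of the density. \emph{Monte Carlo Methods Appl.} 2 (1996), 93--128.

\bibitem[BJ20]{BJ} O. Bencheikh and B. Jourdain. Convergence in total variation of the Euler--Maruyama scheme applied to diffusion processes with measurable drift coefficient and additive noise. arXiv:2005.09354.

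\bibitem[CZZ21]{CZZ} Z.-Q. Chen, X. Zhang and G. Zhao. Supercritical SDEs driven by multiplicative stable-like L\'evy processes. \emph{Trans. Amer. Math. Soc.} 374 (2021), 7621--7655.

\bibitem[EK86]{EK} S. N. Ethier and T. G. Kurtz. \emph{Markov Processes: Characterization and Convergence}. Wiley, 1986.

\bibitem[FIM25]{FIM} M. Fitoussi, E. Issoglio and S. Menozzi. Weak error on the densities for the Euler scheme of stable additive SDEs with Besov drift. arXiv:2512.15299.

\bibitem[FM24]{FM} M. Fitoussi and S. Menozzi. Weak error on the densities for the Euler scheme of stable additive SDEs with H\"older drift. arXiv:2410.10250.

\bibitem[Guy06]{Guy} J. Guyon. Euler scheme and tempered distributions. \emph{Stochastic Process. Appl.} 116 (2006), 877--904.

\bibitem[HW26]{HW} Z. Hao and M. Wu. Euler--Maruyama scheme for $\alpha$-stable SDE with distributional drift. arXiv:2604.07757.

\bibitem[JM26]{JM} B. Jourdain and S. Menozzi. Weak error for SDEs with additive stable noise and singular drift: choose the test function in the same space as the drift! arXiv:2604.20323.

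\bibitem[KK18]{KK} V. Knopova and A. Kulik. Parametrix construction of the transition probability density of the solution to an SDE driven by $\alpha$-stable noise. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 54 (2018), 100--140.

\bibitem[Kol00]{Kol} V. Kolokoltsov. Symmetric stable laws and stable-like jump-diffusions. \emph{Proc. London Math. Soc.} 80 (2000), 725--768.

\bibitem[KM02]{KMa} V. Konakov and E. Mammen. Edgeworth type expansions for Euler schemes for stochastic differential equations. \emph{Monte Carlo Methods Appl.} 8 (2002), 271--285.

\bibitem[KM11]{KM11} V. Konakov and S. Menozzi. Weak error for stable driven stochastic differential equations: expansion of the densities. \emph{J. Theoret. Probab.} 24 (2011), 454--478. arXiv:0810.3224.

\bibitem[KM17]{KM17} V. Konakov and S. Menozzi. Weak error for the Euler scheme approximation of diffusions with non-smooth coefficients. \emph{Electron. J. Probab.} 22 (2017). arXiv:1604.00771.

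\bibitem[KP91]{KP} T. G. Kurtz and P. Protter. Weak limit theorems for stochastic integrals and stochastic differential equations. \emph{Ann. Probab.} 19 (1991), 1035--1070.

\bibitem[Lub88]{Lub} C. Lubich. Convolution quadrature and discretized operational calculus I. \emph{Numer. Math.} 52 (1988), 129--145.

\bibitem[MZ22]{MeZ} S. Menozzi and X. Zhang. Heat kernel of supercritical nonlocal operators with unbounded drifts. \emph{J. \'Ec. polytech. Math.} 9 (2022), 537--579.

\bibitem[MP91]{MP} R. Mikulevi\v cius and E. Platen. Rate of convergence of the Euler approximation for diffusion processes. \emph{Math. Nachr.} 151 (1991), 233--239.

\bibitem[MZ11]{MZ} R. Mikulevi\v cius and C. Zhang. On the rate of convergence of weak Euler approximation for nondegenerate SDEs driven by L\'evy processes. \emph{Stochastic Process. Appl.} 121 (2011), 1720--1748. arXiv:1103.2831.

\bibitem[TT90]{TT} D. Talay and L. Tubaro. Expansion of the global error for numerical schemes solving stochastic differential equations. \emph{Stochastic Anal. Appl.} 8 (1990), 483--509.

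\bibitem[TTW74]{TTW} H. Tanaka, M. Tsuchiya and S. Watanabe. Perturbation of drift-type for L\'evy processes. \emph{J. Math. Kyoto Univ.} 14 (1974), 73--92.

\bibitem[Zeh75]{Zeh} E. Zehnder. Generalized implicit function theorems with applications to some small divisor problems I. \emph{Comm. Pure Appl. Math.} 28 (1975), 91--140.

\end{thebibliography}

\end{document}
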